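\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\var}{\mathit{var}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\children}{\mathit{children}}
\newcommand{\score}{\mathit{score}}
\newcommand{\first}{\mathit{first}}
\newcommand{\inside}{\mathit{inside}}
\newcommand{\new}{\mathit{new}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\resample}{\mathsf{resample}}
\newcommand{\union}{\mathsf{union}}
\newcommand{\core}{\mathsf{countCore}}
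\newcommand{\counter}{\mathsf{counter}}

\begin{document}

\title{\Large A Quadratic FPRAS for \#CFG and \#DNNF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give faster fully polynomial-time randomized approximation schemes for two counting problems. With relative error $\varepsilon$ and failure probability $\delta$, we estimate
\begin{enumerate}
\item the number of words of length $n$ generated by a context-free grammar $G$, in time $O(n^6|G|^2\log(n|G|)\,\varepsilon^{-2}\log\delta^{-1})$;
\item the number of models of a DNNF circuit $\varphi$, in time $O(|\varphi|^2\log|\varphi|\,\varepsilon^{-2}\log\delta^{-1})$.
\end{enumerate}
The previous bound, due to Meel and de Colnet, is $O(n^{15}|\calP|^{14}\varepsilon^{-4}\log\delta^{-1})$, where $\calP$ is an arithmetic program of degree $n$ that encodes the input. Our algorithm also applies when the leaves of the circuit are sets given by oracles. In that model we prove that its running time is optimal up to a factor logarithmic in the circuit size.
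\end{abstract}

\section{Introduction.}

This paper is about the cost of approximating the following two quantities.

\begin{problem}[\#CFG]
The input is a context-free grammar $G$ and a length $n\geq 1$ in unary. The output is the size of the set $L_n(G)$ of words of length $n$ that $G$ generates.
\end{problem}

\begin{problem}[\#DNNF]
The input is a circuit $\varphi$ in decomposable negation normal form~\cite{Dar01}: negations apply only to variables, and the inputs of each $\wedge$ gate have pairwise disjoint sets of variables. The output is the number $\#\varphi$ of satisfying assignments.
\end{problem}

Both problems contain \#DNF and are therefore \#P-hard. For \#DNF itself, Karp, Luby and Madras~\cite{KLM89} gave a fully polynomial-time randomized approximation scheme (FPRAS) that is essentially linear in the size of the formula. For the general problems, the quasi-polynomial scheme of Gore et al.~\cite{GJKSM97} was the best known for over two decades. Polynomial schemes were then found for finite automata~\cite{ACJR21a}, tree automata~\cite{ACJR21b} and non-deterministic read-once branching programs~\cite{MdC25a}, and finally, by Meel and de Colnet~\cite{MdC26}, for \#CFG and \#DNNF. They encode the input as a homogeneous multilinear $(+,\times)$ program $\calP$ with $|\calP|$ nodes and degree $n$, reduce its depth, and estimate the number of its monomials in time
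\begin{equation}\label{eq:old}
O(n^{15}|\calP|^{14}\varepsilon^{-4}\log\delta^{-1}).
\end{equation}
Much better bounds are known for finite automata. For $k$ states and a binary alphabet, the best is $O(n^2k^3\log(nk)\,\varepsilon^{-2}\log\delta^{-1})$~\cite{MdC25b}, and it was recently extended to symbolic automata~\cite{MMdC26}. We know of no improvement on~\eqref{eq:old} for grammars or for general DNNF circuits.

We show that quadratic time suffices, up to a logarithm. Throughout, $\varepsilon,\delta\in(0,1/2]$, and an \emph{$(\varepsilon,\delta)$-estimate} of $N$ is a random number that lies in $(1\pm\varepsilon)N$ with probability at least $1-\delta$. We write $|G|$ for the total length of the rules of $G$, and $|\varphi|$ for the number of gates and wires of $\varphi$.

\begin{theorem}\label{thm:cfg}
An $(\varepsilon,\delta)$-estimate of $|L_n(G)|$ can be computed in time $O(n^6|G|^2\log(n|G|)\,\varepsilon^{-2}\log\delta^{-1})$.
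\end{theorem}

\begin{theorem}\label{thm:dnnf}
An $(\varepsilon,\delta)$-estimate of $\#\varphi$ can be computed in time $O(|\varphi|^2\log|\varphi|\,\varepsilon^{-2}\log\delta^{-1})$.
\end{theorem}

The grammar need not be in normal form, and the circuit need not be smooth. In Theorem~\ref{thm:cfg}, the factor $n^6|G|^2$ is the square of the time that the CYK algorithm takes to parse one word.

\subsection{Notations and Definitions.}

\subsubsection{Set Programs.}

One model covers all our inputs. Each variable $x$ has a finite domain $\Omega_x$ and a non-empty set $D_x\subseteq\Omega_x$ of \emph{default} values. For a set $Y$ of variables, $D_Y$ is the set of assignments to $Y$ that use only default values. For sets of assignments to disjoint sets of variables, $\otimes$ denotes the Cartesian product.

\begin{definition}
A \emph{set program} $\calP$ is a directed acyclic graph in which every node is reachable from an output node $o$. Each node $q$ has a set of variables $\var(q)$ and a \emph{support} $\supp(q)$, which is a set of assignments to $\var(q)$. There are three kinds of nodes.
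\begin{itemize}
\item An \emph{input node} is labeled by a variable $x$ and a non-empty set $A\subseteq\Omega_x$. It has $\var(q)=\{x\}$ and $\supp(q)=A$.
\item A \emph{$\times$ node} has two children $q_1,q_2$ with disjoint sets of variables. It has $\var(q)=\var(q_1)\cup\var(q_2)$ and $\supp(q)=\supp(q_1)\otimes\supp(q_2)$.
\item A \emph{$+$ node} has a non-empty ordered list of distinct children $q_1,\dots,q_k$. It has $\var(q)=\bigcup_i\var(q_i)$ and $\supp(q)=\bigcup_i\left(\supp(q_i)\otimes D_{\var(q)\setminus\var(q_i)}\right)$.
\end{itemize}
\end{definition}

An edge from a $+$ node $q$ to a child $q'$ is \emph{smooth} if $\var(q')=\var(q)$, and \emph{non-smooth} otherwise. A program is smooth if it has no non-smooth edge. We write
\[
N=|\supp(o)|,\qquad m=\text{number of nodes and edges},\qquad s=|\calP|+\text{number of non-smooth edges},
\]
where $|\calP|$ is the number of nodes. Thus $s\leq m$. We assume $m\geq2$.

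\subsubsection{$(+,\times)$ Programs.}

A multilinear $(+,\times)$ program is an arithmetic circuit without constants, with binary $\times$ nodes and $+$ nodes of any fan-in, in which every node computes a multilinear polynomial. It is \emph{homogeneous} if the children of each $+$ node have the same degree. Since nothing cancels, the children of a $\times$ node share no variable. Take $\Omega_x=\{0,1\}$ and $D_x=\{0\}$, and label the input $x$ by $A=\{1\}$. We obtain a set program in which $\supp(q)$ consists of the indicator vectors of the monomials of $q$. The encodings of grammars and DNNF circuits are in Appendix~\ref{sec:reductions}.

\subsubsection{The Cost Model.}

We access the sets $A$ and $D_x$ through the three oracles of~\cite{KLM89}: one returns the size of the set, one returns an independent uniform element, and one tests membership. For grammars, DNNF circuits and $(+,\times)$ programs these oracles are trivial. Oracle calls, word operations, arithmetic operations and random draws have unit cost. Section~\ref{sec:precision} explains why numbers of logarithmic length suffice.

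\subsection{Results.}

Theorems~\ref{thm:cfg} and~\ref{thm:dnnf} are special cases of the following theorem.

\begin{theorem}\label{thm:main}
For every set program, an $(\varepsilon,\delta)$-estimate of $N$ can be computed in time
\[
O(sm\log m\cdot\varepsilon^{-2}\log\delta^{-1})\;\subseteq\;O(m^2\log m\cdot\varepsilon^{-2}\log\delta^{-1}).
\]
\end{theorem}

There is no assumption on depth or homogeneity, and the bound does not involve the degree. The same algorithm samples.

\begin{corollary}\label{cor:sample}
For $\eta\in(0,1]$, in time $O(sm\log m/\eta)$ one can draw an element of $\supp(o)$ so that each element has probability at least $e^{-\eta}/N$. In particular, the output is within total variation distance $\eta$ of uniform.
\end{corollary}

The bound~\eqref{eq:old} is stated in terms of nodes, and a program can have about $|\calP|^2$ edges. For such programs we can use fast matrix multiplication. Let $\omega\geq2$ be any constant such that $v\times v$ integer matrices can be multiplied with $O(v^\omega)$ operations. The next theorem is for the programs of~\cite{MdC26}, without the depth restriction.

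\begin{theorem}\label{thm:dense}
Let $\calP$ be a homogeneous multilinear $(+,\times)$ program of degree $n$ in which no $+$ node has a $+$ child. An $(\varepsilon,\delta)$-estimate of the number of its monomials can be computed in time $O(n|\calP|^\omega\varepsilon^{-2}\log\delta^{-1})$.
\end{theorem}

Specialized to automata, the algorithm also removes the factor $\log(nk)$ from the bound of~\cite{MdC25b}.

\begin{corollary}\label{cor:nfa}
For a non-deterministic finite automaton with $k$ states and $\Delta$ transitions over a binary alphabet, an $(\varepsilon,\delta)$-estimate of the number of accepted words of length $n$ can be computed in time $O(n^2k(k+\Delta)\,\varepsilon^{-2}\log\delta^{-1})$.
\end{corollary}

The natural next question is whether linear time is possible, as it is for \#DNF. For a single union of $\ell$ sets, the oracle model allows $O(\ell\varepsilon^{-2})$ calls~\cite{KLM89}, and this is optimal~\cite{BLNRW24}. Once products are allowed, the answer in that model is no.

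\begin{theorem}\label{thm:oracle}
Let $\ell\geq32$ be even and let $\delta\leq1/16$. The worst-case number of oracle calls needed for an $(\varepsilon,\delta)$-estimate of $N$, over smooth set programs with $\ell$ input nodes, is $\Theta(\ell^2\varepsilon^{-2}\log\delta^{-1})$. The lower bound holds for programs with $m=O(\ell)$.
\end{theorem}

So, as a bound in $m$, $\varepsilon$ and $\delta$, Theorem~\ref{thm:main} is optimal for set programs up to the factor $\log m$. We do not prove a lower bound for explicitly given circuits. For those we have only the following obstacle.

\begin{proposition}\label{prop:barrier}
Suppose that $\#\varphi$ can be approximated within a factor $2$, with probability $3/4$, in time $O(|\varphi|^a)$ for every DNNF circuit $\varphi$. Then $(\varepsilon,1/4)$-estimates can be computed in time $O((|\varphi|/\varepsilon)^a)$.
\end{proposition}

An exponent $a<2$ would thus beat the Monte Carlo rate $\varepsilon^{-2}$ even for \#DNF, which to our knowledge has not been done. Both Theorem~\ref{thm:oracle} and Proposition~\ref{prop:barrier} use circuits with many variables. Whether there is an FPRAS running in time $m^{1+o(1)}\,\mathrm{poly}(n,\varepsilon^{-1},\log\delta^{-1})$ for circuits on $n$ variables remains open.

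\subsection{Technical Overview.}

We keep three ideas from~\cite{MdC26}. Samples are built bottom-up and reused by all parents. A $+$ node accepts a sample only from the first child that contains it. Dependence is controlled through \emph{mutations}: replacing the part of a solution below a node $q$ by another element of $\supp(q)$ gives another solution.

Much of the cost in~\eqref{eq:old} comes from requiring an accurate estimate at every node. The error bound doubles at each level, which calls for depth reduction, and the estimates determine the sampling rates, which calls for a union bound over all their possible values. We require nothing of the intermediate estimates.

\subsubsection{Weighted Samples.}

Each node $q$ holds a list of weighted samples. Let $W_q(\alpha)$ be the weight that the list gives to $\alpha$, and let $Z(q)$ be the total weight. A $\times$ node $q=q_1\times q_2$ draws a fixed number $K_q$ of pairs from the lists of its children and gives each pair the weight $Z(q_1)Z(q_2)/K_q$. A $+$ node only filters. Then $\Ex[W_q(\alpha)]=1$ for every $\alpha\in\supp(q)$, so $Z(o)$ is an unbiased estimator of $N$.

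To bound its variance, we fix $\alpha$ and undo the algorithm one node at a time in the product $W_o(\alpha)Z(o)$. Undoing a node $q$ creates an extra term only for those solutions that use $q$ with the same partial assignment as $\alpha$. The extra term is $1/K_q$ times a sum over their mutations at $q$. These mutations are distinct solutions, so the new sum has the same form as the old one and we can apply induction. The result is
\begin{equation}\label{eq:overview}
\Ex[Z(o)^2]\leq N^2\cdot\max_T\prod_{q\in T}\Big(1+\frac1{K_q}\Big),
\end{equation}
where $T$ ranges over derivation trees and $q$ over the nodes of $T$ that draw samples.

The resampling step is that of sequential Monte Carlo, which has been run on trees in~\cite{LJN17}, and~\eqref{eq:overview} has the shape of the variance bound of C\'erou, Del Moral and Guyader~\cite{CDG11}. Their bound needs a mixing hypothesis, whose role is played here by the mutations. For automata, joint moments are bounded by conditioning on the sampling history in~\cite{MMdC26}.

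\subsubsection{Paying for Membership Tests.}

By~\eqref{eq:overview}, $K_q=O(n/\varepsilon^2)$ suffices for programs on $n$ variables. Evaluating the program on every sample would then cost $O(nsm/\varepsilon^2)$. To remove the factor $n$, we let each sample inherit the evaluations of its two halves, much as samples for automata carry cached membership information in~\cite{MdC25b}. The remaining work $c(q)$ for a sample created at $q$ depends only on $q$, and it adds up to at most $M=O(m\log m)$ along any derivation tree. We draw fewer samples where they are expensive, taking $K_q$ proportional to $M/(\varepsilon^2c(q))$. Then $\sum_{q\in T}1/K_q=O(\varepsilon^2)$, and every node costs $O(M/\varepsilon^2)$.

\paragraph{Organization.} Section~\ref{sec:trees} collects the deterministic facts about derivation trees. Section~\ref{sec:algorithm} describes the algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:lower} proves Theorem~\ref{thm:oracle} and Proposition~\ref{prop:barrier}. The encodings are in the appendix.

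\section{Derivation Trees.}\label{sec:trees}

We first subdivide every non-smooth edge, from a $+$ node $r$ to a child $q'$, by a \emph{padding node} $q$. Its only child is $q'$, and
\[
\var(q)=\var(r),\qquad \supp(q)=\supp(q')\otimes D_{\var(r)\setminus\var(q')}.
\]
From now on we work with the padded program. It has $s$ nodes, and at most $3m$ nodes and edges together. Every $+$ node has the same variables as each of its children, and its support is the union of theirs.

Input nodes, $\times$ nodes and padding nodes are called \emph{sampling nodes}. Let $q$ be a sampling node with children $q_1,\dots,q_k$, where $k\in\{0,1,2\}$, and let $Y_q=\var(q)\setminus\bigcup_i\var(q_i)$. Then
\begin{equation}\label{eq:box}
\supp(q)=B_q\otimes\supp(q_1)\otimes\dots\otimes\supp(q_k),
\end{equation}
where $B_q$ is a set of assignments to $Y_q$. It is $A$ for an input node, $D_{Y_q}$ for a padding node, and the set containing only the empty assignment for a $\times$ node. Each child of a sampling node has strictly fewer variables than the node itself.

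A \emph{derivation tree} is obtained by starting at $o$ and keeping all children of each sampling node and one child of each $+$ node. If neither of two nodes of the tree is an ancestor of the other, then they lie below different children of a $\times$ node, so their sets of variables are disjoint. In particular no node occurs twice. Every node of the program occurs in some derivation tree.

For an assignment $\alpha$ whose domain contains $\var(q)$, we write $\alpha_q$ for its restriction to $\var(q)$. For $\beta\in\supp(q)$, we write $\alpha[q\leftarrow\beta]$ for the result of replacing $\alpha_q$ by $\beta$.

\subsection{Scores.}

For a $+$ node $q$ and $\alpha\in\supp(q)$, let $\first(q,\alpha)$ be the first child of $q$ whose support contains $\alpha$. We want to find it without inspecting the padded variables. Define $\score_\alpha(q)$, which depends only on $\alpha_q$, as follows. At an input node labeled $(x,A)$, it is $-\infty$ if $\alpha(x)\notin A$, it is $0$ if $\alpha(x)\in A\cap D_x$, and it is $1$ if $\alpha(x)\in A\setminus D_x$. At a $\times$ node or a padding node it is the sum of the scores of the children. At a $+$ node it is their maximum.

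\begin{lemma}\label{lem:score}
If $q$ is a $+$ node and $\alpha\in\supp(q)$, then $\first(q,\alpha)$ is the first child of maximum score.
\end{lemma}
\begin{proof}
Let $\|\alpha\|_r$ be the number of $x\in\var(r)$ with $\alpha(x)\notin D_x$. We claim that $\score_\alpha(r)\leq\|\alpha\|_r$, with equality if and only if $\alpha_r\in\supp(r)$. This holds at input nodes. At a $\times$ node both sides are additive. At a $+$ node all children have the same right-hand side as the node. At a padding node $r$ with child $r'$ we have $\score_\alpha(r)=\score_\alpha(r')\leq\|\alpha\|_{r'}\leq\|\alpha\|_r$. The first inequality is tight exactly when $\alpha_{r'}\in\supp(r')$, and the second exactly when $\alpha$ has default values on $Y_r$. The claim follows by induction. So the children of $q$ that contain $\alpha$ have score $\|\alpha\|_q$, and the others have less.
\end{proof}

\subsection{The Cost of a Derivation Tree.}

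Let $\inside(q)=\{r:\var(r)\subseteq\var(q)\}$. These are the nodes, not necessarily descendants of $q$, whose scores are determined by an assignment to $\var(q)$. The set $\inside(q)$ is closed under taking children, and nodes with disjoint sets of variables have disjoint sets $\inside(\cdot)$. For a sampling node $q$ with children $q_1,\dots,q_k$, let
\[
\new(q)=\inside(q)\setminus\textstyle\bigcup_i\inside(q_i).
\]
This set contains every node $r$ with $\var(r)=\var(q)$, including $q$. The input nodes in it are exactly those labeled by a variable of $Y_q$.

Fix a balanced binary tree with $h=\lceil\log_2s\rceil+1$ levels whose leaves are the $s$ nodes of the program. We call its vertices \emph{positions}, and write $I_z$ for the set of program nodes below position $z$. For a $\times$ node $q=q_1\times q_2$, let $\mu(q)$ be the number of positions $z$ such that $I_z$ meets both $\inside(q_1)$ and $\inside(q_2)$. For the other sampling nodes let $\mu(q)=0$. Define
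\[
c(q)=\mu(q)+h\sum_{r\in\new(q)}\big(1+|\children(r)|\big),\qquad M=4hm.
\]

\begin{lemma}\label{lem:budget}
The sum of $c(q)$ over the sampling nodes of any derivation tree $T$ is at most $M$. In particular $1\leq c(q)\leq M$ for every sampling node $q$.
\end{lemma}
\begin{proof}
Let $q\neq q'$ be sampling nodes of $T$. If $q'$ is below $q$ in $T$, then $\new(q')\subseteq\inside(q_i)$ for some child $q_i$ of $q$. If neither is below the other, then $\inside(q)$ and $\inside(q')$ are disjoint. So the sets $\new(q)$ are pairwise disjoint along $T$, and the second terms of the $c(q)$ add up to at most $3hm$.

Now fix a position $z$. The nodes $q$ of $T$ for which $\inside(q)$ meets $I_z$ form a subtree $T_z$ containing the root. The leaves of $T_z$ have pairwise disjoint sets $\inside(\cdot)$, so there are at most $|I_z|$ of them. Position $z$ contributes to $\mu(q)$ only if $q$ has two children in $T_z$, which holds for fewer than $|I_z|$ nodes. Hence $\sum_{q\in T}\mu(q)\leq\sum_z|I_z|\leq hs\leq hm$.
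\end{proof}

\subsection{Cuts.}

\begin{definition}
A \emph{cut} for $\alpha\in\supp(o)$ is a set $F$ of nodes with pairwise disjoint sets of variables such that
\begin{enumerate}
\item $\alpha_q\in\supp(q)$ for every $q\in F$, and
\item replacing $\alpha_q$ by an arbitrary element of $\supp(q)$, simultaneously for all $q\in F$, always gives an element of $\supp(o)$.
\end{enumerate}
A \emph{family} is a set $\Phi$ of pairs $(\gamma,H)$, where $\gamma\in\supp(o)$ and $H$ is a cut for $\gamma$, in which no $\gamma$ occurs twice.
\end{definition}

A family has at most $N$ members. The set $\{o\}$ is a cut for every $\alpha\in\supp(o)$.

\begin{lemma}\label{lem:cuts}
Let $F$ be a cut for $\alpha$ and let $q\in F$.
\begin{enumerate}
\item[(a)] For every $\beta\in\supp(q)$, the set $F$ is a cut for $\alpha[q\leftarrow\beta]$.
\item[(b)] If $q$ is a sampling node, then replacing $q$ by its children gives a cut for $\alpha$.
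\item[(c)] If $q$ is a $+$ node, then replacing $q$ by any child whose support contains $\alpha_q$ gives a cut for $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the assignments that replacements can produce from $\alpha[q\leftarrow\beta]$ and from $\alpha$ are the same. For (b) and (c), the new nodes have pairwise disjoint sets of variables contained in $\var(q)$, and the restrictions of $\alpha$ lie in their supports. Any replacement at the new nodes keeps the restriction to $\var(q)$ in $\supp(q)$. This follows from~\eqref{eq:box} in case (b), and from inclusion of supports in case (c). So it is also a replacement allowed by $F$.
\end{proof}

\section{Algorithm.}\label{sec:algorithm}

The algorithm builds a list $S(q)$ of \emph{items} for every node $q$. An item represents an element of $\supp(q)$ and has a positive weight. Different items may represent the same element. The total weight of $S(q)$ is $Z(q)$. Items are created at sampling nodes, and are passed on unchanged by $+$ nodes.

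\begin{algorithm}[H]
\caption{$\resample(q,K_q)$, for a sampling node $q$ with children $q_1,\dots,q_k$}
\begin{algorithmic}[1]
\STATE $Z(q)=|B_q|\cdot\prod_{i=1}^kZ(q_i)$ and $S(q)=\emptyset$
\FOR{$K_q$ independent rounds}
\STATE draw $\beta$ uniformly from $B_q$
\STATE for each $i$, independently draw an item $\alpha^i$ from $S(q_i)$ with probability proportional to its weight
\STATE add to $S(q)$ a new item of weight $Z(q)/K_q$ that represents $(\beta,\alpha^1,\dots,\alpha^k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\union(q)$, for a $+$ node $q$}
\begin{algorithmic}[1]
\STATE $S(q)=\emptyset$
\FOR{each child $q'$ of $q$ and each item $\alpha$ of $S(q')$}
\STATE \textbf{if} $\first(q,\alpha)=q'$ \textbf{then} add the item to $S(q)$
\ENDFOR
\STATE $Z(q)=$ total weight of $S(q)$
\end{algorithmic}
\end{algorithm}

A $+$ node accepts every item of its first child. So no list is empty and $Z(q)>0$ always holds. The core procedure takes a positive integer $K_q$ for each sampling node.

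\begin{algorithm}[H]
\caption{$\core(\calP,(K_q)_q)$}
\begin{algorithmic}[1]
\FOR{each node $q$, children before parents}
\STATE \textbf{if} $q$ is a $+$ node \textbf{then} $\union(q)$ \textbf{else} $\resample(q,K_q)$
\ENDFOR
\RETURN $Z(o)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\counter(\calP,\varepsilon,\delta)$}
\begin{algorithmic}[1]
\STATE insert the padding nodes and compute $\new(q)$ and $c(q)$ for all sampling nodes $q$
\STATE $\eta=\varepsilon^2/8$ and $K_q=\lceil M/(\eta\,c(q))\rceil$
\RETURN the median of $2\lceil4\ln\delta^{-1}\rceil+1$ independent runs of $\core(\calP,(K_q)_q)$
\end{algorithmic}
\end{algorithm}

An item does not store its assignment in full. It stores $\beta$, pointers to $\alpha^1,\dots,\alpha^k$, and a \emph{table}. For an item $\alpha$ created at $q$, the table gives $\score_\alpha(r)$ for every $r\in\inside(q)$, and, when $r$ is a $+$ node, the first child of $r$ of maximum score. By Lemma~\ref{lem:score}, the test in $\union$ is one table lookup. Section~\ref{sec:time} describes how tables are built.

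\section{Analysis of $\counter$.}\label{sec:analysis}

For $\alpha\in\supp(q)$, let $W_q(\alpha)$ be the total weight of the items of $S(q)$ that represent $\alpha$. Define
\[
\Gamma(q)=\Big(1+\frac1{K_q}\Big)\prod_{q'\in\children(q)}\Gamma(q')\quad\text{for a sampling node},\qquad
\Gamma(q)=\max_{q'\in\children(q)}\Gamma(q')\quad\text{for a $+$ node}.
\]
Thus $\Gamma(o)$ is the maximum in~\eqref{eq:overview}. The analysis consists of three lemmas, which hold for any choice of the integers $K_q$.

\begin{lemma}\label{lem:mean}
$\Ex[W_q(\alpha)]=1$ for every node $q$ and every $\alpha\in\supp(q)$.
\end{lemma}

\begin{lemma}\label{lem:second}
$\Ex[W_o(\alpha)Z(o)]\leq\Gamma(o)N$ for every $\alpha\in\supp(o)$.
\end{lemma}

\begin{lemma}\label{lem:time}
The first line of $\counter$ takes time $O(sm)$. A run of $\core$ takes time $O(\sum_qK_q\,c(q))$, where $q$ ranges over the sampling nodes.
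\end{lemma}

We first deduce the main result from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:budget}, the sampling nodes of any derivation tree satisfy $\sum1/K_q\leq\eta\sum c(q)/M\leq\eta$. Hence $\Gamma(o)\leq e^\eta$. Summing Lemmas~\ref{lem:mean} and~\ref{lem:second} over $\alpha\in\supp(o)$ gives
\[
\Ex[Z(o)]=N,\qquad\mathsf{Var}[Z(o)]\leq(e^\eta-1)N^2\leq2\eta N^2=\varepsilon^2N^2/4.
\]
By Chebyshev's inequality, a run misses $(1\pm\varepsilon)N$ with probability at most $1/4$. By Hoeffding's inequality, the median of $t\geq8\ln\delta^{-1}$ runs misses it with probability at most $e^{-t/8}\leq\delta$. Finally, $K_q\,c(q)\leq M/\eta+c(q)\leq2M/\eta$, so by Lemma~\ref{lem:time} each run takes time $O(sM/\eta)=O(sm\log m/\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
Run $\core$ once with $K_q=\lceil M/(\eta\,c(q))\rceil$, draw an item of $S(o)$ with probability proportional to its weight, and read its assignment by following the pointers. By the Cauchy--Schwarz inequality, the probability of obtaining $\alpha$ is
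\[
\Ex\left[\frac{W_o(\alpha)}{Z(o)}\right]\geq\frac{\Ex[W_o(\alpha)]^2}{\Ex[W_o(\alpha)Z(o)]}\geq\frac{e^{-\eta}}{N}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mean}: The Weights are Unbiased.}

At a $+$ node we have
\begin{equation}\label{eq:plus}
W_q(\alpha)=W_{\first(q,\alpha)}(\alpha).
\end{equation}
Let $q$ be a sampling node with children $q_1,\dots,q_k$. For $\alpha\in\supp(q)$, put $V_q(\alpha)=\prod_iW_{q_i}(\alpha_{q_i})$, where an empty product is $1$. By~\eqref{eq:box},
\begin{equation}\label{eq:total}
\sum_{\beta\in\supp(q)}V_q(\beta)=Z(q).
\end{equation}
Write $\Ex_q$ for expectation conditioned on all draws made before $q$ is processed. This conditioning fixes $V_q$ and $Z(q)$. The $K_q$ new items are then independent, and each represents $\alpha$ with probability $V_q(\alpha)/Z(q)$. The first two moments of the multinomial distribution give, for $\alpha,\gamma\in\supp(q)$,
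\begin{align}
\Ex_q[W_q(\alpha)]&=V_q(\alpha),\label{eq:first}\\
\Ex_q[W_q(\alpha)W_q(\gamma)]&=\Big(1-\frac1{K_q}\Big)V_q(\alpha)V_q(\gamma)+\frac{\mathbf 1[\alpha=\gamma]}{K_q}\,V_q(\alpha)Z(q).\label{eq:pair}
\end{align}

The lemma follows by induction from~\eqref{eq:plus} and~\eqref{eq:first}. Indeed, the two children of a $\times$ node have no common descendant, so their weights depend on disjoint sets of draws and are independent. \qed

\subsection{Proof of Lemma~\ref{lem:second}: Collisions Turn into Mutations.}

For a cut $F$ for $\alpha$ and a family $\Phi$, define
\[
W_F(\alpha)=\prod_{q\in F}W_q(\alpha_q),\qquad\Gamma(F)=\prod_{q\in F}\Gamma(q),\qquad W(\Phi)=\sum_{(\gamma,H)\in\Phi}W_H(\gamma).
\]
We prove the following stronger statement. Lemma~\ref{lem:second} is the case $F=\{o\}$ and $\Phi=\{(\gamma,\{o\}):\gamma\in\supp(o)\}$.

\begin{lemma}\label{lem:family}
For every $\alpha\in\supp(o)$, every cut $F$ for $\alpha$ and every family $\Phi$,
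\[
\Ex[W_F(\alpha)\,W(\Phi)]\leq\Gamma(F)\,N.
\]
\end{lemma}
\begin{proof}
We use induction on the least $t$ such that $F$ and all cuts of $\Phi$ contain only nodes among the first $t$ processed. If $t=0$, all these cuts are empty. The left-hand side is then $|\Phi|\leq N$.

Let $t\geq1$ and let $q$ be the $t$-th node. For a cut $H$ for $\gamma$, define $H^-$ as follows. If $q\notin H$, then $H^-=H$. Otherwise replace $q$ by its children if it is a sampling node, and by $\first(q,\gamma_q)$ if it is a $+$ node. Let $\Phi^-=\{(\gamma,H^-):(\gamma,H)\in\Phi\}$. By Lemma~\ref{lem:cuts}, $F^-$ is a cut for $\alpha$ and $\Phi^-$ is a family. Both use only the first $t-1$ nodes.

\medskip\noindent\textbf{Case 1: $q$ is a $+$ node.} By~\eqref{eq:plus}, $W_F(\alpha)=W_{F^-}(\alpha)$ and $W(\Phi)=W(\Phi^-)$. Since $\Gamma(F^-)\leq\Gamma(F)$, the induction hypothesis gives the bound.

\medskip\noindent\textbf{Case 2: $q$ is a sampling node and $q\notin F$.} Under $\Ex_q$, the weights of all earlier nodes are constants. So $W_F(\alpha)$ is a constant, and $\Ex_q[W(\Phi)]=W(\Phi^-)$ by~\eqref{eq:first}. Apply the induction hypothesis to $F$ and $\Phi^-$.

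\medskip\noindent\textbf{Case 3: $q$ is a sampling node and $q\in F$.} Say that $(\gamma,H)\in\Phi$ \emph{collides} if $q\in H$ and $\gamma_q=\alpha_q$. For a pair that does not collide, \eqref{eq:first} and~\eqref{eq:pair} give
\[
\Ex_q[W_F(\alpha)W_H(\gamma)]\leq W_{F^-}(\alpha)\,W_{H^-}(\gamma).
\]
For a pair that collides, the same bound holds with the additional term
\[
\frac1{K_q}\,W_{F^-}(\alpha)\,Z(q)\prod_{r\in H\setminus\{q\}}W_r(\gamma_r)
=\frac1{K_q}\,W_{F^-}(\alpha)\sum_{\beta\in\supp(q)}W_{H^-}(\gamma[q\leftarrow\beta]).
\]
The equality uses~\eqref{eq:total} and the fact that the other nodes of $H$ have no variable in $\var(q)$. Define
\[
\Psi=\big\{(\gamma[q\leftarrow\beta],H^-)\;:\;(\gamma,H)\in\Phi\text{ collides},\ \beta\in\supp(q)\big\}.
\]
By Lemma~\ref{lem:cuts}(a) and~(b), $H^-$ is a cut for $\gamma[q\leftarrow\beta]$. The assignment $\gamma[q\leftarrow\beta]$ determines $\beta$. It also determines $\gamma$, because $\gamma_q=\alpha_q$, and hence it determines $H$. So the listed pairs have distinct first components, and $\Psi$ is a family on the first $t-1$ nodes. Summing over $\Phi$,
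\[
\Ex_q[W_F(\alpha)W(\Phi)]\leq W_{F^-}(\alpha)\,W(\Phi^-)+\frac1{K_q}\,W_{F^-}(\alpha)\,W(\Psi).
\]
Take expectations and apply the induction hypothesis to both terms. The result is at most $(1+1/K_q)\,\Gamma(F^-)N=\Gamma(F)N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}: Each Item Costs $O(c(q))$.}\label{sec:time}

\paragraph{Preprocessing.} One graph search per node of the original program finds all sets $\var(q)$, and comparing their sizes identifies the non-smooth edges. To compute $\inside(q)$, mark the variables of $q$ and sweep the original program bottom-up. An input node belongs to $\inside(q)$ if its variable is marked, and any other original node belongs to it if all its original children do. A padding node belongs to it if its parent does. From these sets we obtain $\new(q)$, sorted with children first, as well as $\mu(q)$ and $c(q)$. All of this takes time $O(m)$ per node.

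\paragraph{Tables.} A table with key set $J$ is stored as a binary trie with one cell for each position $z$ such that $I_z$ meets $J$. Cells are never modified, so tables can share them. A lookup takes time $O(h)$. An insertion copies one root-to-leaf path and takes time $O(h)$. To merge two tries with disjoint key sets, return one of them if the other is empty. Otherwise create a new root and merge the left and right subtries recursively. This creates one cell for each position present in both tries.

\paragraph{Creating an item at $q$.} Once a list is complete, we prepare it in linear time for constant-time weighted draws by the alias method~\cite{Vos91}. Drawing $\beta\in B_q$ takes $|Y_q|\leq|\new(q)|$ oracle calls. The item drawn from $S(q_i)$ was created at a node with the same variables as $q_i$, so its table has key set $\inside(q_i)$.

We start from the empty table if $q$ is an input node, from the table of the drawn item if $q$ is a padding node, and from the merge of the two tables if $q$ is a $\times$ node. This takes time $O(1+\mu(q))$. We then insert the nodes $r\in\new(q)$, children first. If $r$ is an input node, its variable is assigned by $\beta$, and two membership calls give its score. Otherwise we look up the scores of its children. The total time is $O(c(q))$.

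\paragraph{Passing an item through $+$ nodes.} An item created at $q$ occurs at most once in any list, since a $+$ node accepts it from at most one child. It is examined only by $+$ nodes $r$ with $\var(r)=\var(q)$, and these belong to $\new(q)$. Such a node examines it at most $|\children(r)|$ times, with one lookup each time. So the work that $\union$ and the alias method spend on the item is also $O(c(q))$. There are $K_q$ items created at $q$, which proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:dense}: Dense Programs.}

We make two changes to $\core$.

First, in a $(+,\times)$ program the set $B_q$ of an input or padding node is a single point. At these nodes we set $W_q=V_q$ without drawing anything. Then~\eqref{eq:first} and~\eqref{eq:pair} hold with $1/K_q$ read as $0$. An input node holds one item of weight $1$, and a padding node simply shares the list of its child.

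Second, a $+$ node accepts every item of every child, but divides the weight of an item representing $\alpha$ by the number of children that contain $\alpha$. So $W_q(\alpha)$ is the average of $W_{q'}(\alpha)$ over those children $q'$. Lemma~\ref{lem:mean} is unaffected. In Case~1 of Lemma~\ref{lem:family}, replace $q$ in each cut by a uniformly chosen child that contains the relevant restriction, independently for $F$ and for each member of $\Phi$. Then $W_F(\alpha)W(\Phi)$ is the average of $W_{F^-}(\alpha)W(\Phi^-)$ over these choices. By Lemma~\ref{lem:cuts}(c), the induction hypothesis applies to every choice. So Lemma~\ref{lem:second} still holds.

A derivation tree has $n-1$ nodes of type $\times$. Taking $K=\lceil n/\eta\rceil$ at every $\times$ node, with $\eta=\varepsilon^2/8$, gives $\Gamma(o)\leq e^\eta$. It remains to implement one run in time $O(Kv^\omega)$, where $v=|\calP|$.

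Items now store their monomials explicitly and have no tables. Let $v_d$ be the number of nodes of degree $d$ in the original program. For $d=1,\dots,n$, we first create the items of the input and $\times$ nodes of degree $d$. There are at most $Kv_d$ of them. For each of their monomials $\alpha$, we evaluate $\calP$ as a monotone Boolean circuit with exactly the variables of $\alpha$ set to true. A node is true if and only if one of its monomials divides $\alpha$. For a node of degree $d$, this means that $\alpha$ is in its support.

We evaluate the whole batch together, one degree $e\leq d$ at a time, skipping degrees with $v_e=0$. The input and $\times$ nodes of degree $e$ are evaluated directly. The $+$ nodes of degree $e$ have only such nodes as children. Their numbers of true children are therefore given by one product of a $Kv_d\times v_e$ matrix and a $v_e\times v_e$ matrix, which takes time $O((Kv_d/v_e+1)v_e^\omega)$. For $e=d$ this product also gives the divisors needed for the lists of the $+$ nodes of degree $d$. Summing over $d$ and $e$ gives $O(Kv^\omega+nv^\omega)=O(Kv^\omega)$. Each list has at most $Kv$ items and $n\leq v$, so writing the monomials and building the lists takes time $O(Kv^2)$. The median of $O(\log\delta^{-1})$ runs is the required estimate. \qed

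\subsection{Finite Precision.}\label{sec:precision}

Suppose that the weight $Z(q)/K_q$ is computed from the weights stored at the children with relative error at most $\xi$. This multiplies $W_q$ by a factor in $[1-\xi,1+\xi]$ that is determined by the draws below $q$. The proof of Lemma~\ref{lem:mean} then gives $(1-\xi)^s\leq\Ex[W_o(\alpha)]\leq(1+\xi)^s$. Each of the at most $s$ induction steps in Lemma~\ref{lem:family} loses at most a factor $(1+\xi)^2$. With $\xi=\eta/s$, we still have $\Ex[(Z(o)-N)^2]=O(\eta)N^2$, and it suffices to decrease $\eta$ by a constant factor.

A run makes $\mathrm{poly}(m/\varepsilon)$ draws. Implementing each within total variation distance $1/\mathrm{poly}(m/\varepsilon)$ adds an arbitrarily small constant to its failure probability. So for grammars, DNNF circuits and $(+,\times)$ programs, floating-point numbers with $O(\log(m/\varepsilon))$ bits suffice for $\counter$.

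\section{Lower Bounds.}\label{sec:lower}

Both arguments use the familiar fact that taking a product of many copies amplifies a small relative gap.

\subsection{Proof of Theorem~\ref{thm:oracle}: Quadratically Many Calls are Needed.}

\paragraph{Upper bound.} Default sets play no role in a smooth program, so we take $D_x=\Omega_x$ and never query them. Let $\ell_x$ be the number of input nodes on variable $x$. Run $\core$ with $K_q=\lceil2\ell/(\eta\ell_x)\rceil$ at input nodes on $x$, and $K_q=\lceil2\ell/\eta\rceil$ at $\times$ nodes, where $\eta=\varepsilon^2/8$. A derivation tree has one input node per variable and fewer than $\ell$ nodes of type $\times$, so $\sum1/K_q\leq\eta$ along it. The accuracy follows as in the proof of Theorem~\ref{thm:main}. Apart from $\ell$ size calls, oracles are called only when an item is created at an input node. Such an item needs one sample and $\ell_x$ membership calls. So each input node accounts for $O(\ell/\eta)$ calls per run, and the total is $O(\ell^2\varepsilon^{-2}\log\delta^{-1})$.

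\paragraph{Lower bound.} Let $k=\ell/2\geq16$. Choose a rational $\gamma$ with $6\varepsilon/k<\gamma\leq8\varepsilon/k$, so that $\gamma\leq1/4$. Let $p\in\{1/2,\,1/2-\gamma\}$, and let $R$ be a large integer such that $pR$ is an integer for both values of $p$. Every variable $x_1,\dots,x_k$ has domain $\{1,\dots,2R\}$. The program is
\[
(A_1+A'_1)\times\dots\times(A_k+A'_k),
\]
where $A_i$ and $A'_i$ are input nodes on $x_i$. It is smooth and has size $O(\ell)$. Each $A_i$ is the lower half $\{1,\dots,R\}$. The sets $A'_i$ are independent, and each consists of a uniformly random set of $pR$ elements of the lower half and a uniformly random set of $(1-p)R$ elements of the upper half. All input sets have size $R$, and $N=((2-p)R)^k$. The ratio between the two possible values of $N$ is
\[
\Big(1+\frac{2\gamma}3\Big)^k>1+4\varepsilon\geq\frac{1+\varepsilon}{1-\varepsilon}.
\]
So an $(\varepsilon,\delta)$-estimate determines $p$ with probability at least $1-\delta$.

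Suppose an algorithm always makes at most $Q$ calls. We simulate its oracles using a coin that shows heads with probability $p$. Size calls and calls to the $A_i$ need no coin. Call an element \emph{seen} for $A'_i$ if an earlier answer has revealed whether it belongs to $A'_i$. Calls to $A'_i$ are answered as follows.
\begin{itemize}
\item A membership call on a seen element is answered consistently.
\item For a membership call on an unseen element, toss the coin. Answer yes if the element is in the lower half and the coin shows heads, or if it is in the upper half and the coin shows tails.
\item For a sample call, toss the coin. Return a uniform unseen element of the lower half on heads, and of the upper half on tails, and record it as a member.
\end{itemize}
In the real instance, conditioned on the previous answers, $A'_i$ is uniform among the sets of the prescribed form that agree with the at most $Q$ seen elements. Hence an unseen element is a member with probability $p\pm O(Q/R)$ in the lower half, and $1-p\pm O(Q/R)$ in the upper half. A real sample is a seen element with probability at most $Q/R$. Otherwise it falls in the lower half with probability $p\pm O(Q/R)$, and is uniform among the unseen elements of its half. So the real and simulated transcripts are within total variation distance $O(Q^2/R)$. We choose $R$ large enough that this is at most $\delta$.

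We have obtained a test that determines $p$ from $Q$ coin tosses, with error at most $2\delta$ in each case. The Kullback--Leibler divergence of the biased coin from the fair one is at most $4\gamma^2$. The Bretagnolle--Huber inequality~\cite[Chapter~2]{Tsy09} states that the two error probabilities of any test between distributions at divergence $\kappa$ add up to at least $e^{-\kappa}/2$. Thus $4\delta\geq e^{-4\gamma^2Q}/2$, and
\[
Q\geq\frac{\ln(1/(8\delta))}{4\gamma^2}\geq\frac{k^2}{256\,\varepsilon^2}\ln\frac1{8\delta}=\Omega(\ell^2\varepsilon^{-2}\log\delta^{-1}),
\]
where the last step uses $\delta\leq1/16$. \qed

\subsection{Proof of Proposition~\ref{prop:barrier}: Size Trades against Accuracy.}

Let $k=\lceil1/\varepsilon\rceil$. The conjunction of $k$ copies of $\varphi$ on disjoint sets of variables is a DNNF circuit of size $O(|\varphi|/\varepsilon)$ with $(\#\varphi)^k$ models. The $k$-th root of a factor-$2$ approximation of this number is within a factor $2^{1/k}\leq1+\varepsilon$ of $\#\varphi$. \qed

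\appendix
\section{Appendix}\label{sec:reductions}

In each construction below we delete, bottom-up, the $+$ nodes left without children and the $\times$ nodes that have lost a child. If the output node is deleted, the count is $0$. Otherwise we keep the nodes reachable from it.

\subsection{Proof of Theorem~\ref{thm:cfg}}

We use the standard encoding of the CYK table, as in~\cite{GJKSM97}. First introduce new nonterminals so that every right-hand side is empty, a single symbol, or two nonterminals. For each rule $A\to BC$ or $A\to CB$ in which $C$ derives the empty word, add the rule $A\to B$. Then delete the rules with empty right-hand side. Finally, identify nonterminals that lie on a common cycle of rules of the form $A\to B$, and remove loops and duplicate rules. The new grammar has size $O(|G|)$ and generates the same non-empty words, and its rules $A\to B$ form an acyclic graph.

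Take variables $x_1,\dots,x_n$ whose domain is the alphabet. For each nonterminal $A$ and all $0\leq i<j\leq n$, create a $+$ node $(A,i,j)$ with the following children:
\begin{itemize}
\item an input node $(x_j,\{a\})$ for each rule $A\to a$, if $j=i+1$;
\item the node $(B,i,j)$ for each rule $A\to B$;
\item a $\times$ node $(B,i,t)\times(C,t,j)$ for each rule $A\to BC$ and each $i<t<j$.
\end{itemize}
By induction, the support of $(A,i,j)$ is the set of words of length $j-i$ derived from $A$, written on $x_{i+1},\dots,x_j$. The output node is $(A_0,0,n)$, where $A_0$ is the start symbol. This is a smooth set program with $m=O(n^3|G|)$ and $N=|L_n(G)|$, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem~\ref{thm:dnnf}}

Propagate constants and make the $\wedge$ gates binary. If the circuit becomes constant, the count is immediate. Otherwise take $\Omega_x=D_x=\{0,1\}$. Turn the literals $x$ and $\neg x$ into the input nodes $(x,\{1\})$ and $(x,\{0\})$, the $\wedge$ gates into $\times$ nodes, and the $\vee$ gates into $+$ nodes. The support of a node is the set of its satisfying assignments over its own variables, and $m=O(|\varphi|)$. Apply Theorem~\ref{thm:main}, and multiply the result by $2$ for each variable outside $\var(o)$. \qed

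\subsection{Proof of Corollary~\ref{cor:nfa}}

For each state $u$ and each $1\leq t\leq n$, create a $+$ node $(u,t)$ for the words of length $t$ that reach $u$. For $t=1$, its children are input nodes on $x_1$. For $t>1$, it has the child $(u',t-1)\times(x_t,\{a\})$ for each transition from $u'$ to $u$ on letter $a$. This $\times$ node is shared by all transitions that leave $u'$ on $a$. The output is a $+$ node over the nodes $(u,n)$ with $u$ accepting. The program is smooth and has $O(nk)$ sampling nodes. A derivation tree contains $2n-1$ of them, so $K_q=\lceil2n/\eta\rceil$ gives $\Gamma(o)\leq e^\eta$, where $\eta=\varepsilon^2/8$.

In place of a table, an item that represents a prefix stores the set of states that this prefix reaches. From the set stored for the previous prefix, one pass over the transitions gives the new set, together with the first child containing the item for every $+$ node on the same variables. Creating the item and passing it through these $+$ nodes thus takes time $O(k+\Delta)$. A run takes time $O(n^2k(k+\Delta)/\eta)$, and we conclude as in the proof of Theorem~\ref{thm:main}. \qed

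\end{document}
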